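# A short proof of the reduction theorem for AH algebras with the ideal property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gong, Jiang, Li and Pasnicu proved that an AH algebra with the ideal property and no dimension growth can be rewritten using six standard types of spectra, all of dimension at most three. We give a short proof. Gong's decomposition theorem is replaced by a general position argument, which leaves a remainder of bounded rank. Because the rank is bounded, all remainders can be treated at once through a single universal family.

## 1. Introduction

Let $T_{II,k}=S^1\cup_k D^2$ and $T_{III,k}=S^2\cup_k D^3$, with attaching maps of degree $k\ge2$, and triangulate these spaces. Let $\mathcal W$ be the list
$$\{pt\},\quad [0,1],\quad S^1,\quad S^2,\quad T_{II,k},\quad T_{III,k}.$$
Call a C\*-algebra *basic* if it is a finite direct sum of algebras $M_l(C(W))$ with $W\in\mathcal W$. A C\*-algebra has the *ideal property* if each closed two-sided ideal is generated by its projections.

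**Theorem 1** (Gong–Jiang–Li–Pasnicu [GJLP2]). *Let $A=\varinjlim(A_n,\phi_{n,n'})$, where*
$$A_n=\bigoplus_{i=1}^{t_n}P_{n,i}M_{[n,i]}(C(X_{n,i}))P_{n,i},$$
*the $P_{n,i}$ are projections, and the $X_{n,i}$ are compact metric spaces of dimension at most $d<\infty$. Suppose that $A$ has the ideal property. Then $A$ is the inductive limit of a sequence of finite direct sums of algebras $QM_l(C(W))Q$, with $W\in\mathcal W$ and $Q$ a projection. If every $P_{n,i}=1$, then $A$ is the inductive limit of a sequence of basic algebras.*

**Previous work.** The real rank zero case is due to Dadarlat and Gong [D1, G1, DG], and the simple case to Gong [G2]. The case of torsion-free K-theory is in [GJLP1]. Theorem 1 is an input to the classification in [GJL].

The only proof of the general case that I know is that of [GJLP2]. Through [GJLP1], it rests on the decomposition theorem of the 207-page paper [G2]. It also imports the factorization and perturbation theorems of that paper.

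**What is new.** The proof below uses no result of [G2], [GJLP1] or [GJLP2], and no classification theorem. There are three simplifications.

1. Section 3 proves a decomposition theorem directly. The remainder has rank at most $d(d+1)+(d+4)J$, where $J$ is the size of a net in the spectrum. We put one auxiliary self-adjoint operator in general position, rather than the homomorphism itself. No lower bound on *proportions* of eigenvalues is needed.
2. The rank bound makes every remainder, up to a small error, a pull-back of one family (Proposition 8). Each step of the intertwining then needs one decomposition instead of two.
3. One perturbation lemma (Lemma 6) covers all spaces in $\mathcal W$ and their connected subcomplexes. This removes weak variation, partial maps on total K-theory, and the separate treatment of different types of blocks.

**Borrowed ideas.** Splitting a map into a remainder, point evaluations and an interval part is Gong's idea [G2]. The passage to finitely many subcomplexes is from [GJLP1], and the use of asymptotic morphisms to lower dimension is from [D1, G1]. Moving eigenvalues along a path goes back to Thomsen and Li [T, Li]. Michael's selection theorem is used as in [DNNP], and sequence algebras as in [GL]. The projections $e_a$ in Lemma 2 resemble the complemented partitions of unity of [CETWW]. Lemmas 4, 9 and 11 and Corollary 5 are versions of known results, and are proved here.

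## 2. Conventions and quoted results

A *complex* is a finite simplicial complex. A *bundle* $E$ is a Hermitian complex vector bundle, and $\operatorname{End}(E)$ is the C\*-algebra of its continuous endomorphisms. Homomorphisms preserve adjoints, and "ucp" means unital completely positive. A map and its matrix amplifications have the same name. For a pointed space $X$, the algebra $C_0(X)$ consists of the functions vanishing at the base point. We assume $d\ge1$.

For a compact metric space $X$, let $\mathcal L(X)$ be the set of 1-Lipschitz functions $X\to[-1,1]$. It is compact and has dense span in $C(X)$. For ucp maps on $C(X)$ put
$$\|\theta-\theta'\|_{\mathcal L}=\sup_{f\in\mathcal L(X)}\|\theta(f)-\theta'(f)\|.$$
"Within $\varepsilon$" refers to this distance unless a finite set is named. Convergence to zero in this distance is equivalent to pointwise convergence, and implies uniform convergence on compact subsets of $M_k(C(X))$.

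A closed subset $Z\subset X$ carries the restricted metric. Restriction maps $\mathcal L(X)$ onto $\mathcal L(Z)$, so maps on $C(Z)$ may be regarded as maps on $C(X)$ without changing distances.

If $E$ is a bundle over a compact space $Y$, the fibre of $\theta:C(X)\to\operatorname{End}(E)$ at $y$ is written $\theta_y$. For a unital homomorphism $\phi$, each $\phi_y$ is a direct sum of point evaluations. These points, with multiplicity, form $\operatorname{Sp}\phi_y$. Their union over $y$ is the closed set $\operatorname{Sp}\phi$.

Besides textbook facts, we quote five general results.

**(Q1) Selection** [M, Theorem 1.2]. Let $H(y)$ be a lower semicontinuous family of subspaces of a bundle over a compact metric space of dimension at most $d$. If $\dim H(y)\ge d+1$ everywhere, then $H$ has a continuous unit section.

Lower semicontinuity means that whenever $y_n\to y$, every vector of $H(y)$ is a limit of vectors in $H(y_n)$. The statement is Michael's theorem applied to the unit spheres, which are $(d-1)$-connected and equi-locally contractible.

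**(Q2) The universal coefficient theorem** [RS]. Separable commutative C\*-algebras with isomorphic graded K-theory are KK-equivalent.

The reduced K-groups $(K^0,K^1)$ of $S^2,S^1,T_{II,k},T_{III,k}$ are $(\mathbb Z,0),(0,\mathbb Z),(\mathbb Z/k,0),(0,\mathbb Z/k)$. So, for a pointed complex $Z$, the algebra $C_0(Z)$ is KK-equivalent to a finite, possibly empty, sum $\bigoplus_iC_0(W_i)$ with $W_i\in\mathcal W$.

**(Q3) Unsuspended E-theory** [DL]. Let $X$ be a pointed connected complex and $D$ a separable C\*-algebra. The natural map from homotopy classes of asymptotic morphisms $C_0(X)\to D\otimes\mathcal K$ to $E(C_0(X),D)=KK(C_0(X),D)$ is bijective.

**(Q4) Connective K-theory** [S, DN]; see also [DM]. For pointed connected complexes $W,Y$, the set of homotopy classes $\varinjlim_l[C_0(W),M_l(C_0(Y))]$ is the group of stable maps $[Y,ku\wedge W]$. Its natural map to $KK(C_0(W),C_0(Y))=[Y,KU\wedge W]$ is induced by $ku\to KU$.

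Call a connected complex $W$ *thin* if $\dim W\le3$ and $H_3(W;\mathbb Z)=0$. Every space in $\mathcal W$ is thin. So is every connected subcomplex of a subdivision of a thin complex, since it has no nonzero 3-cycles. We use only the following consequence of (Q4):

> If $W$ is thin and $Y$ is connected, every class in $KK(C_0(W),C_0(Y))$ is represented by a homomorphism $C_0(W)\to M_l(C_0(Y))$.

Indeed, the cofibre $C$ of $ku\to KU$ has homotopy groups $\mathbb Z$ in degrees $-2,-4,\dots$ and no others. The Atiyah–Hirzebruch spectral sequence gives $\pi_j(C\wedge W)=0$ for $j\ge1$. As $Y$ is connected, $[Y,C\wedge W]=0$.

**(Q5) Products** [WY, §2.7]. If the $D_n$ are stable C\*-algebras, then $K_*(\prod D_n)=\prod K_*(D_n)$.

For nonseparable $D$, we define $KK(C_0(W),D)$ as the limit over separable subalgebras. By induction on the cells of a complex $W$ and the five lemma, $KK_*(C_0(W),-)$ also commutes with these products, and with direct sums. The six-term sequence then gives a natural isomorphism
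$$KK\Big(C_0(W),\prod D_n\big/\bigoplus D_n\Big)\cong\prod KK(C_0(W),D_n)\Big/\bigoplus KK(C_0(W),D_n).\tag{1}$$

## 3. A decomposition with a remainder of bounded rank

Throughout this section, $X$ is a connected complex with a geodesic metric, and $E$ is a bundle of rank $N$ over a complex $Y$ of dimension at most $d$. Let $\phi:C(X)\to\operatorname{End}(E)$ be a unital homomorphism.

Fix $\eta>0$ and a maximal subset $\{x_1,\dots,x_J\}$ of $\operatorname{Sp}\phi$ with pairwise distances at least $\eta$. Let $r_j(y)$ be the spectral projection of $\phi_y$ for the open ball $B(x_j,\eta/3)$. Put $c=d(d+1)$.

**Lemma 2.** *There are mutually orthogonal, lower semicontinuous families of subspaces $H_1(y),\dots,H_J(y)\subset E_y$, with projections $P_j(y)$, such that for all $y$:*

- (a) $\sum_j\dim H_j(y)\ge N-c$;
- (b) $\dim H_j(y)\ge\operatorname{rank}r_j(y)-c$;
- (c) $\big\|\sum_j(\phi_y(f)-f(x_j))P_j(y)\big\|\le2(d+1)\eta$ *for* $f\in\mathcal L(X)$.

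*Proof. Local solutions.* Fix $y_0$. Assign each point of $\operatorname{Sp}\phi_{y_0}$ to a nearest $x_j$. Around the distinct points, take open balls of radius less than $\eta/6$ with disjoint closures. For $y$ near $y_0$ these balls contain $\operatorname{Sp}\phi_y$. Let $p_j(y)$ be the spectral projection for the union of the balls assigned to $x_j$.

The $p_j$ are continuous and sum to $1$. For $f\in\mathcal L(X)$ they satisfy
$$r_j(y)\le p_j(y),\qquad \Big\|\sum_j(\phi_y(f)-f(x_j))p_j(y)\Big\|\le2\eta.\tag{2}$$
The first inequality holds because a point at distance less than $\eta/2$ from $x_j$ must be assigned to $x_j$.

Subdivide $Y$ so finely that such projections $p_{a,j}$ exist on the closed star $Y_a$ of each vertex $a$. At any point $y$ they all commute, being spectral projections of $\phi_y$.

*A generic operator.* We construct a self-adjoint $h\in\operatorname{End}(E)$ with two properties:

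- $h(y)$ commutes with $p_{a,j}(y)$ whenever $y\in Y_a$;
- every eigenvalue of $h(y)$ has multiplicity at most $d+1$.

Proceed over the simplices $s$ in order of dimension. The $p_{a,j}$ with $s\subset Y_a$ split $E|_s$ into joint eigenbundles. These are trivial, of ranks $N_i$ say. The self-adjoint operators commuting with these projections therefore form a fixed real vector space $V=\bigoplus_i(M_{N_i})_{sa}$. Let $\Sigma\subset V$ be the closed set of operators with an eigenvalue of multiplicity at least $d+2$. By induction, $h$ maps $\partial s$ into $V\setminus\Sigma$.

An element of $V$ is specified by a full flag in each $\mathbb C^{N_i}$ and $N$ real eigenvalues, a total of $\dim V$ parameters. On $\Sigma$, some $d+2$ of the eigenvalues coincide. Thus $\Sigma$ is a finite union of smooth images of manifolds of dimension $\dim V-d-1$. By general position, $V\setminus\Sigma$ is nonempty and $(d-1)$-connected. Hence $h$ extends over $s$ with values in $V\setminus\Sigma$. This completes the construction. After an affine rescaling, the spectrum of $h$ lies in $(0,1)$.

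*Patching.* Order the vertices of $Y$, and let $g_a$ be the barycentric coordinates. Divide $[0,1]$ into consecutive intervals of lengths $g_a(y)$. Let $e_a(y)$ be the spectral projection of $h(y)$ for the interior of the $a$-th interval. At most $d+1$ of these projections are nonzero, and $e_a(y)\ne0$ implies $y\in Y_a$. Set
$$P_j(y)=\sum_ae_a(y)p_{a,j}(y).$$
These are mutually orthogonal projections with sum $e(y)=\sum_ae_a(y)$.

Let $u_a(y,t)$ be the distance from $t$ to the complement of the $a$-th open interval. It is continuous and at most $g_a(y)$. The range $H_j(y)$ of $P_j(y)$ is the range of the continuous operator $\sum_au_a(y,h(y))p_{a,j}(y)$, so it is lower semicontinuous.

There are at most $d$ division points in $(0,1)$. Hence $1-e(y)$ has rank at most $c$, which is (a). By (2), a vector in the ranges of both $e(y)$ and $r_j(y)$ is fixed by $P_j(y)$. This gives (b). Finally, the operator in (c) equals
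$$\sum_a\Big(\sum_j(\phi_y(f)-f(x_j))p_{a,j}(y)\Big)e_a(y),$$
a sum of at most $d+1$ terms of norm at most $2\eta$. ∎

A metric space is *$\eta$-connected* if any two of its points are joined by a finite chain with steps at most $\eta$.

**Theorem 3.** *Let $M\ge0$ be an integer. Suppose that $\operatorname{Sp}\phi$ is $\eta$-connected and that*
$$\operatorname{rank}r_j(y)\ge M+6J+c+d\qquad\text{for all }j,y.$$
*Then $E$ is the orthogonal sum of a bundle $Q$ of rank at most $c+(d+4)J$ and two trivial bundles, and correspondingly*
$$\|\phi-\theta\oplus\rho\oplus\tau\|_{\mathcal L}\le(4d+10)\eta,$$
*where:*

- *$\theta$ is the compression of $\phi$ to $Q$;*
- *$\rho(f)=\bigoplus_jf(x_j)1_M$;*
- *$\tau$ is a unital homomorphism factoring through $C[0,1]$, and each point of $\operatorname{Sp}\tau$ is within $3\eta$ of some $x_j$.*

*Proof. A path.* Join two of the $x_j$ by an edge if their distance is at most $3\eta$. This graph is connected. Walking around a spanning tree gives a walk $j(1),\dots,j(\ell)$ with $\ell\le2J$ that visits every vertex. Let $\ell_j\ge1$ be the number of visits to $j$. Let $\gamma:[1,\ell]\to X$ be a $3\eta$-Lipschitz path with $\gamma(r)=x_{j(r)}$ for each integer $r$.

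*Distributing the rank.* Take the $H_j$ from Lemma 2, and put $N'=N-c-2\ell-J(M+d)$. We claim that there are continuous real functions $n_1,\dots,n_\ell$ on $Y$ with
$$n_r\ge1,\qquad\sum_rn_r=N',\qquad\sum_{r:\,j(r)=j}(n_r+2)+M+d\le\dim H_j.\tag{3}$$

At a given point, put $b_j=\dim H_j-2\ell_j-M-d$. Lemma 2 gives $b_j\ge\ell_j$ and $\sum_j b_j\ge N'$. Also $N\ge J(M+6J+c+d)$, so $N'\ge\ell$. Hence (3) has a solution at that point. The same numbers work nearby, because $\dim H_j$ is lower semicontinuous. The conditions are convex, so a partition of unity proves the claim.

Divide $[0,N']$ into consecutive closed intervals $I_r(y)$ of lengths $n_r(y)$. For $1\le i\le N'$ put
$$w_{ir}(y)=\operatorname{length}\big([i-1,i]\cap I_r(y)\big),\qquad K_{ir}=\{y:[i-1,i]\cap I_r(y)\ne\emptyset\}.$$
The function $w_{ir}$ is continuous and vanishes off the closed set $K_{ir}$, and $\sum_rw_{ir}=1$. For fixed $r$, a point $y$ lies in at most $n_r(y)+2$ of the sets $K_{ir}$.

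*Sections.* For each $j$ we choose $M$ sections of $H_j$ over $Y$. For every $i$ and every $r$ with $j(r)=j$, we also choose a section $\xi_{ir}$ of $H_j$ over $K_{ir}$. All these sections are to be continuous, and orthonormal wherever they are defined.

Choose them one at a time. At each stage, consider the subspace of $H_j(y)$ orthogonal to the earlier sections defined at $y$. This family is lower semicontinuous. Indeed, let $v$ be one of its vectors at $y$, and approximate $v$ by vectors $v_n\in H_j(y_n)$. The components of $v_n$ along the earlier sections tend to zero, since those sections have closed domains, and so they can be subtracted. By (3), the family has dimension at least $d+1$ on the domain of the next section. So (Q1) supplies that section.

*The maps.* Put
$$\xi_i=\sum_r\sqrt{w_{ir}}\,\xi_{ir},\qquad t_i=\sum_rr\,w_{ir}.$$
The $\xi_i$, together with the $JM$ global sections already chosen, are continuous orthonormal sections over $Y$. Let $p$ be the projection onto their span, and let $Q$ be the range of $1-p$.

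Let $\rho(f)$ act as $f(x_j)$ on the $M$ global sections chosen in $H_j$. Define $\tau(f)\xi_i=f(\gamma(t_i))\xi_i$. Then $\tau$ factors through $C[1,\ell]$, and
$$\operatorname{rank}Q=N-N'-JM=c+2\ell+Jd\le c+(d+4)J.$$

*The estimate.* Fix $y$ and $f\in\mathcal L(X)$, and put $T=\sum_jf(x_j)P_j(y)$. Since $n_r\ge1$, the weight $w_{ir}$ is nonzero for at most two values of $r$, and these are consecutive. For those values, $|t_i-r|\le1$. So the vectors
$$(T-\tau(f))\xi_i=\sum_r\sqrt{w_{ir}}\,\big(f(\gamma(r))-f(\gamma(t_i))\big)\xi_{ir}$$
have norm at most $3\eta$. They are mutually orthogonal. On the other $JM$ sections, $T$ agrees with $\rho(f)$. Since $p\le\sum_jP_j$, Lemma 2(c) gives
$$\|\phi(f)p-(\rho\oplus\tau)(f)\|\le(2d+5)\eta.$$
The same bound follows for $(1-p)\phi(f)p$, and hence for its adjoint. The identity
$$\phi(f)-(\theta\oplus\rho\oplus\tau)(f)=\big(\phi(f)p-(\rho\oplus\tau)(f)\big)+p\phi(f)(1-p)$$
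finishes the proof. ∎

## 4. Stable perturbation

A *representation* of $C(X)$ will mean a unital homomorphism into some $M_r$, with $r\ge0$. We also regard it as a map into $M_r(D)$, for any unital $D$. For ucp maps $\theta,\theta'$ from $C(X)$ to matrix algebras over $D$, define the *stable distance*
$$\operatorname{sd}(\theta,\theta')=\inf\|u(\theta\oplus\lambda)u^*-\theta'\oplus\lambda'\|_{\mathcal L}.$$
Here $\lambda,\lambda'$ run over representations making the sizes equal, and $u$ over unitary matrices with entries in $D$.

This is a pseudometric. It is unchanged by adding representations, and does not increase under unital homomorphisms of $D$. The distance between two direct sums is at most the largest distance between corresponding summands. Unitaries over $\prod D_n/\bigoplus D_n$ lift, so the maps $\theta_\infty,\theta'_\infty$ induced by two sequences satisfy
$$\limsup_n\operatorname{sd}(\theta_n,\theta'_n)\le\operatorname{sd}(\theta_\infty,\theta'_\infty).\tag{4}$$

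For a ucp map $\theta$ on $C(X)$ put
$$\operatorname{def}(\theta)=\sup_{f\in\mathcal L(X)}\|\theta(f^2)-\theta(f)^2\|^{1/2}.$$
Stinespring's theorem gives $\|\theta(fg)-\theta(f)\theta(g)\|\le\operatorname{def}(\theta)\|g\|$ for $f\in\mathcal L(X)$. So $\operatorname{def}(\theta_n)\to0$ exactly when $(\theta_n)$ is asymptotically multiplicative.

For a ucp map $\theta:C(X)\to\operatorname{End}(E)$ put
$$\Delta(\theta)=\sup_y\operatorname{sd}(\theta_y,0),$$
where $0$ is the zero-dimensional representation. Thus $\Delta(\theta)$ is small when every fibre, after adding a representation, is close to a representation. Since $f^2/2\in\mathcal L(X)$ for $f\in\mathcal L(X)$, we have $\operatorname{def}(\theta)^2\le4\Delta(\theta)$.

The next two statements are forms of Dadarlat's stable uniqueness argument [D2].

**Lemma 4.** *If $\theta_s:C(X)\to D$, $0\le s\le1$, is a pointwise continuous path of ucp maps, then $\operatorname{sd}(\theta_0,\theta_1)\le4\sup_s\operatorname{def}(\theta_s)$.*

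*Proof.* Fix $\delta>\sup_s\operatorname{def}(\theta_s)$ and $\varepsilon>0$. Take a partition of unity $g_1,\dots,g_r$ on $X$ and points $z_j\in\operatorname{supp}g_j$. Put $\mu(f)=\operatorname{diag}(f(z_j))$, and let $v_s$ be the column with entries $\theta_s(g_j)^{1/2}$.

Then $v_s$ is an isometry, and $v_s^*\mu(f)v_s=\theta_s(\sum_jf(z_j)g_j)$. Put $a=\mu(f)v_s-v_s\theta_s(f)$. If the supports are small, expanding $a^*a$ shows that it is close to $\theta_s(f^2)-\theta_s(f)^2$, uniformly in $s$ and $f\in\mathcal L(X)$. So we may assume
$$\|\mu(f)v_s-v_s\theta_s(f)\|\le\delta\qquad(f\in\mathcal L(X)).$$

Choose $0=s_0<\dots<s_n=1$ with consecutive maps $\theta_{s_i}$ within $\varepsilon$. Write $V_i=v_{s_i}$ and $q_i=1-V_iV_i^*$. Define a unitary $U$ by
$$U(\xi,\zeta_1,\dots,\zeta_n)=\big(V_1\xi+q_1\zeta_1,\ V_2V_1^*\zeta_1+q_2\zeta_2,\ \dots,\ V_nV_{n-1}^*\zeta_{n-1}+q_n\zeta_n,\ V_n^*\zeta_n\big).$$
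The block matrix $(\mu^{\oplus n}\oplus\theta_1)(f)\,U-U\,(\theta_0\oplus\mu^{\oplus n})(f)$ is bidiagonal. The entries on its two diagonals have norms at most $2\delta+\varepsilon$ and $2\delta$ respectively. Hence $\operatorname{sd}(\theta_0,\theta_1)\le4\delta+\varepsilon$. ∎

Every asymptotic morphism $C_0(X)\to D\otimes\mathcal K$ is asymptotically equal to one whose members are completely positive contractions into finite matrices over $D$. To see this, apply the Choi–Effros lifting theorem and cut down by a continuous finite-rank approximate unit of $\mathcal K$ that grows fast enough. We always use such representatives.

If $D$ is unital, a completely positive contraction $\theta:C_0(X)\to M_l(D)$ has a ucp extension $\theta^+:C(X)\to M_l(D)$. Increasing $l$ only adds a representation to $\theta^+$.

**Corollary 5.** *Let $X$ be a pointed connected complex and let $D$ be separable and unital. If two asymptotic morphisms $\theta_t,\theta'_t:C_0(X)\to D\otimes\mathcal K$ have the same KK-class, then $\operatorname{sd}(\theta_t^+,(\theta'_t)^+)\to0$.*

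*Proof.* By (Q3) they are joined by an asymptotic morphism $H_t$ into $C([0,1],D)\otimes\mathcal K$. Each $H_t^+$ is a path of ucp maps, and $\operatorname{def}(H_t^+)\to0$. Apply Lemma 4. ∎

**Lemma 6.** *Let $W$ be thin and $\varepsilon>0$. There is $\delta>0$ with the following property. Let $E$ be a bundle over any complex, and let $\theta:C(W)\to\operatorname{End}(E)$ be ucp with $\Delta(\theta)<\delta$. Then $\theta\oplus\mu$ is within $\varepsilon$ of a unital homomorphism for some representation $\mu$.*

*Proof.* We may treat the components of the base separately and add the resulting representations. We may also assume that $E$ is trivial. Indeed, choose $E'$ with $E\oplus E'$ trivial, and treat $\theta\oplus\mathrm{ev}_{w_0}1_{E'}$, where $w_0$ is the base point. Adding $\mathrm{ev}_{w_0}1_E$ to this map gives $\theta$ plus a representation.

It now suffices to consider ucp maps $\theta_n:C(W)\to M_{r_n}(C(Y_n))$, with $Y_n$ pointed connected complexes and $\Delta(\theta_n)\to0$. We must find unital homomorphisms whose stable distance from $\theta_n$ tends to zero.

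Put $D_n=C(Y_n)\otimes\mathcal K$. The $\theta_n$ induce a homomorphism $\theta_\infty:C_0(W)\to\prod D_n/\bigoplus D_n$. By (1), its class is represented by a sequence $z_n\in KK(C_0(W),C(Y_n))$.

Evaluate at the base points of the $Y_n$. Since $\Delta(\theta_n)\to0$, the resulting homomorphism into $\prod\mathcal K/\bigoplus\mathcal K$, plus one induced by representations, equals another induced by representations. As $W$ is connected, representations are null-homotopic on $C_0(W)$. So the evaluated homomorphism has class zero. By naturality of (1), for all large $n$ the class $z_n$ vanishes at the base point, and hence comes from $KK(C_0(W),C_0(Y_n))$.

By (Q4), these $z_n$ are represented by homomorphisms $\sigma_n$ into matrices over $C_0(Y_n)$. By (1), $\theta_\infty$ and the induced map $\sigma_\infty$ have the same class. This equality holds in some separable subalgebra.

A diagonal argument puts that subalgebra inside $\prod M_{k_n}(C(Y_n))/\bigoplus M_{k_n}(C(Y_n))$, for suitable $k_n$. We take $k_n$ large enough that $\theta_n$ and $\sigma_n$ map into $M_{k_n}(C(Y_n))$, and we adjoin the unit of the quotient to the subalgebra. Corollary 5 gives $\operatorname{sd}(\theta_\infty^+,\sigma_\infty^+)=0$. By (4), $\operatorname{sd}(\theta_n,\sigma_n^+)\to0$. ∎

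**Lemma 7.** *Let $B$ be basic, $Z$ compact metric, $\alpha:B\to M_k(C(Z))$ a homomorphism, $G\subset B$ finite, and $\varepsilon>0$. There is $\delta>0$ with the following property. Let $Y$ be a complex, and let $\beta:C(Z)\to M_l(C(Y))$ be ucp with $\Delta(\beta)<\delta$. Then, for some representation $\lambda$ of $C(Z)$, the map $(\beta\oplus\lambda)\alpha$ is within $\varepsilon$ on $G$ of a homomorphism.*

*Proof.* Let $S$ be the closed subset of the spectrum of $B$ corresponding to the quotient $\alpha(B)$. Subdivide the spectrum of $B$ so that each element of $G$ varies by less than $\varepsilon/2$ on each simplex. Let $T$ be the union of the closed simplices meeting $S$. Its components $T_j$ are thin, and $\alpha$ factors through a homomorphism $\bar\alpha$ on $B|_T=\bigoplus_jM_{l_j}(C(T_j))$.

Take any sequence $\beta_n$ with $\Delta(\beta_n)\to0$. It suffices to prove the conclusion for large $n$.

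The maps $\chi_n=\beta_n\bar\alpha$ are asymptotically multiplicative. Perturb the images of the matrix units of $\bigoplus_jM_{l_j}$ to exact matrix units. Let $e_{n,j}$ be the resulting projection near $\chi_n(e^j_{11})$. Compress $f\mapsto\chi_n(fe^j_{11})$ by $e_{n,j}$, and normalize it to a ucp map $\theta_{n,j}$ from $C(T_j)$ to that corner. With the identification given by the matrix units,
$$\chi_n-\bigoplus_j\theta_{n,j}\otimes\mathrm{id}_{l_j}\longrightarrow0\quad\text{pointwise}.$$

We check that $\Delta(\theta_{n,j})\to0$. At each point $y$ there are representations $\nu,\nu'$ of $C(Z)$ with $\|(\beta_n)_y\oplus\nu-\nu'\|_{\mathcal L}=o(1)$, uniformly in $y$. Compose with $\bar\alpha$. The projections $e_{n,j}(y)\oplus\nu\bar\alpha(e^j_{11})$ and $\nu'\bar\alpha(e^j_{11})$ are then conjugate by a unitary within $o(1)$ of $1$. Conjugating and compressing shows that $(\theta_{n,j})_y$ plus a representation is within $o(1)$ of a representation, as required.

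Apply Lemma 6 to each $\theta_{n,j}$. For large $n$ we obtain a finite direct sum $\mu$ of evaluations of $B$ at points of $T$, such that $\beta_n\alpha\oplus\mu$ is within $\varepsilon/2$ on $G$ of a homomorphism. Move each of these points to a point of $S$ in the same simplex. This costs less than $\varepsilon/2$ on $G$.

Now $\mu$ factors through $\alpha(B)$. By extension of pure states, every irreducible representation of $\alpha(B)$ is contained in the restriction of a point evaluation of $M_k(C(Z))$. So $\mu$ is a direct summand of $\lambda\alpha$ for some representation $\lambda$. The complementary summand is a homomorphism, so this $\lambda$ works. ∎

## 5. Factoring the remainder

Fix a connected complex $X$ with a geodesic metric, a basic algebra $B$, a homomorphism $\alpha:B\to M_k(C(X))$, a finite set $G\subset B$, and $\varepsilon_0>0$.

- A ucp map $\beta:C(X)\to B'$, with $B'$ basic, is *good* if $\beta\alpha:B\to M_k(B')$ is within $\varepsilon_0$ on $G$ of a homomorphism.
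- A map $C(X)\to\operatorname{End}(E)$ is *factorable* if it equals $\sigma\beta$, with $\beta$ good and $\sigma:B'\to\operatorname{End}(E)$ a unital homomorphism.

Factorable maps are closed under finite direct sums, unitary conjugation and pull-back. A unital homomorphism is factorable if it has finite-dimensional range or factors through $C[0,1]$.

The order of quantifiers in the next statement matters: $\delta$ does not depend on $R$, and $\lambda$ does not depend on $\theta$.

**Proposition 8.** *Let $Z$ be a connected subcomplex of a subdivision of $X$, and let $\varepsilon>0$. There is $\delta>0$ such that for every $R$ there is a representation $\lambda$ of $C(Z)$ with the following property.*

*If $Q$ is a bundle of rank at most $R$ over a complex $Y$ of dimension at most $d$, and $\theta:C(Z)\to\operatorname{End}(Q)$ is ucp with $\Delta(\theta)<\delta$, then $\theta\oplus\lambda$ is within $3\varepsilon$ of a factorable map.*

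*Proof. Step 1: the identity map.* Fix a base point $z_0\in Z$. By (Q2), $C_0(Z)$ is KK-equivalent to $\bigoplus_iC_0(W_i)$ with $W_i\in\mathcal W$. By (Q3), represent the components of the equivalence by asymptotic morphisms $\beta_{i,t}:C_0(Z)\to C_0(W_i)\otimes\mathcal K$. By (Q4), represent the components of its inverse by homomorphisms, and let $\pi_i:C(W_i)\to M_{k_i}(C(Z))$ be their unital extensions. Corollary 5 gives
$$\operatorname{sd}\Big(\mathrm{id}_{C(Z)},\bigoplus_i\pi_i\beta_{i,t}^+\Big)\to0.$$

The fibre of $\beta_{i,t}^+$ at the base point of $W_i$ is a representation. Lemma 4, applied along paths in $W_i$, therefore gives $\Delta(\beta_{i,t}^+)\to0$. For large $t$, Lemma 7, applied to $\alpha$ followed by restriction to $Z$, makes $\beta_{i,t}^+$ good after adding a representation. This addition changes neither $\Delta$ nor the displayed stable distance. We have thus obtained good maps $\beta_i:C(Z)\to M_{l_i}(C(W_i))$ with
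$$\operatorname{sd}\Big(\mathrm{id}_{C(Z)},\bigoplus_i\pi_i\beta_i\Big)<\varepsilon,\qquad\Delta(\beta_i)<\varepsilon.\tag{5}$$

*Step 2: a single family.* We claim that there is $\delta\in(0,\varepsilon)$ with the following property. If $K$ is any complex, $r$ is any integer, and $\Theta:C(Z)\to M_r(C(K))$ is ucp with $\Delta(\Theta)\le2\delta$, then $\Theta$ plus some representation is within $2\varepsilon$ of a factorable map.

Take any sequence of such maps with $\Delta(\Theta_n)\to0$. It induces a unital homomorphism into the sequence algebra. So (4) and (5) give, for large $n$,
$$\operatorname{sd}\Big(\Theta_n,\bigoplus_i\Theta_n\pi_i\beta_i\Big)<\varepsilon.$$

Composition with $\pi_i$ takes representations to representations, so $\Delta(\Theta_n\pi_i)\to0$. Lemma 6 gives representations $\mu_{n,i}$ and unital homomorphisms $\sigma_{n,i}$ of $C(W_i)$ with $\|\Theta_n\pi_i\oplus\mu_{n,i}-\sigma_{n,i}\|_{\mathcal L}\to0$. Hence
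$$\|\Theta_n\pi_i\beta_i\oplus\mu_{n,i}\beta_i-\sigma_{n,i}\beta_i\|_{\mathcal L}\to0.$$
The map $\mu_{n,i}\beta_i$ is a direct sum of fibres of $\beta_i$, so $\operatorname{sd}(\mu_{n,i}\beta_i,0)\le\Delta(\beta_i)<\varepsilon$. Therefore, for large $n$,
$$\operatorname{sd}\Big(\Theta_n,\bigoplus_i\sigma_{n,i}\beta_i\Big)<2\varepsilon.$$
The second map is factorable, and stays so after adding a representation and conjugating. This proves the claim.

*Step 3: a universal family.* Given $R$, put $r=R+d$. Let $\mathcal M$ be the set of ucp maps $\vartheta:C(Z)\to M_r$ with $\Delta(\vartheta)<\delta$. It is totally bounded, since the set of all ucp maps into $M_r$ is compact.

Cover $\mathcal M$ by finitely many open $\delta$-balls of $\mathcal M$, with centres $\vartheta_a$. Let $K$ be the nerve of this cover. Define $\Theta:C(Z)\to M_r(C(K))$ to have fibre $\sum_at_a\vartheta_a$ at the point with barycentric coordinates $(t_a)$. Each fibre is within $\delta$ of an element of $\mathcal M$, so $\Delta(\Theta)\le2\delta$. Step 2 gives a representation $\lambda_0$ such that $\Theta\oplus\lambda_0$ is within $2\varepsilon$ of a factorable map. Put
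$$\lambda=\lambda_0\oplus\mathrm{ev}_{z_0}1_r.$$

Now let $Q$ and $\theta$ be as in the statement. Since $\dim Y\le d$, there is a bundle $Q'$ with $Q\oplus Q'$ trivial of rank $r$. The fibres of $\theta'=\theta\oplus\mathrm{ev}_{z_0}1_{Q'}$ define a continuous map $Y\to\mathcal M$. A partition of unity subordinate to the pulled-back cover gives $g:Y\to K$ with $\|\theta'-g^*\Theta\|_{\mathcal L}\le\delta$.

Hence $\theta'\oplus\lambda_0$ is within $3\varepsilon$ of a factorable map. So is
$$\theta\oplus\lambda\ \cong\ \theta'\oplus\lambda_0\oplus\mathrm{ev}_{z_0}1_Q.\qquad∎$$

## 6. The connecting maps

In this section $A=\varinjlim A_n$ has the ideal property, and each $A_n$ is a finite direct sum of full matrix algebras over connected complexes of dimension at most $d$.

Fix a summand $M_k(C(X))$ of $A_n$, and give $X$ a geodesic metric. For $n'>n$ and a summand $M_l(C(Y))$ of $A_{n'}$, the corresponding component of $\phi_{n,n'}$ has the form
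$$\phi\otimes\mathrm{id}_k:M_k(C(X))\to M_k(\operatorname{End}(E))\subset M_l(C(Y)).$$
Here $E$ is the range of the image of $e_{11}$, and $\phi:C(X)\to\operatorname{End}(E)$ is a unital homomorphism. We call the nonzero maps $\phi$ the *partial maps at stage $n'$*.

The next lemma is the only place in this section where the ideal property is used. It is a form of Pasnicu's spectral characterization [P].

**Lemma 9.** *Let $\kappa>0$. For all large $n'$, every partial map $\phi$ at stage $n'$ has $\operatorname{Sp}\phi_y$ $\kappa$-dense in $\operatorname{Sp}\phi$ for every $y$.*

*Proof.* Cover $X$ by finitely many balls $B(x,\kappa/4)$. For one such ball, choose a continuous $f:X\to[0,1]$ equal to $1$ on it and to $0$ outside $B(x,\kappa/2)$. Let $f_m$ be the image of $fe_{11}$ in $A_m$, and let $I_m$ be the ideal it generates.

Let $I'_m$ be the ideal generated by the projections in $I_m$. By connectedness, $I'_m$ is the sum of those summands of $A_m$ on which $f_m$ vanishes nowhere. The connecting maps carry $I'_m$ into $I'_{m+1}$.

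Every projection of the ideal $I=\varinjlim I_m$ is equivalent to one coming from some $I_m$. The ideal property therefore gives $I=\varinjlim I'_m$, so $\operatorname{dist}(f_m,I'_m)\to0$. For large $m$, it follows that $f_m$ vanishes nowhere on each summand where it has norm one.

Thus, if $\operatorname{Sp}\phi$ meets $B(x,\kappa/4)$, then every $\operatorname{Sp}\phi_y$ meets $B(x,\kappa/2)$. Apply this to each of the finitely many balls. ∎

**Proposition 10.** *Fix data $B,\alpha,G,\varepsilon_0$ as in Section 5, and let $\varepsilon>0$. For all large $n'$, every partial map at stage $n'$ is within $7\varepsilon$ of a factorable map.*

*Proof.* Make the following choices in order.

1. Subdivide $X$ into simplices of diameter less than $\varepsilon$. Choose $\delta\le\varepsilon$ that works in Proposition 8 for all of the finitely many connected subcomplexes $Z$.
2. Put $\eta=\delta/(4d+14)$. Let $J_0$ bound the size of subsets of $X$ with pairwise distances at least $\eta$. Put $R=c+(d+4)J_0$.
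3. For this $R$, take the representations $\lambda_Z$ from Proposition 8. Let $M$ bound their dimensions.
4. Choose $\kappa>0$ with $\eta/(15\kappa)\ge M+6J_0+c+d$. Take $n'$ large as in Lemma 9.

Let $\phi$ be a partial map at stage $n'$. The maximal $\kappa$-connected subsets of $\operatorname{Sp}\phi$ are closed, finite in number, and more than $\kappa$ apart. They split $\phi$ into a direct sum, and each summand inherits the density property of Lemma 9. We may treat the summands separately, so assume that $S=\operatorname{Sp}\phi$ is $\kappa$-connected.

If $\operatorname{diam}S\le\eta$, then $\phi$ is within $\eta$ of $\mathrm{ev}_x1_E$ for any $x\in S$. This map is factorable.

Suppose that $\operatorname{diam}S>\eta$, and let $x\in S$. Some point of $S$ is more than $\eta/2$ from $x$. Following a $\kappa$-chain to that point, we see that every number in $[0,\eta/2]$ is within $2\kappa$ of the distance from $x$ to a point of $\operatorname{Sp}\phi_y$. Each interval of length $5\kappa$ in $[0,\eta/3)$ therefore contains such a distance. By choice 4, $B(x,\eta/3)$ contains at least $M+6J_0+c+d$ points of $\operatorname{Sp}\phi_y$, for every $y$.

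Theorem 3 now applies and gives
$$\|\phi-\theta\oplus\rho\oplus\tau\|_{\mathcal L}\le(4d+10)\eta<\varepsilon,$$
where $\theta$ acts on a bundle of rank at most $R$.

Let $Z$ be the union of the closed simplices meeting the closed $\kappa$-neighbourhood of $S$. It is connected, because the metric is geodesic and $S$ is $\kappa$-connected. As a compression of $\phi$, the map $\theta$ is defined on $C(Z)$.

Each $\tau_y$ is within $3\eta$ of a representation supported on the net points $x_j\in S$. So $\theta_y$ plus a representation of $C(Z)$ is within $(4d+13)\eta$ of the representation $\phi_y$ of $C(Z)$. Thus $\Delta(\theta)<\delta$ as a map on $C(Z)$. By Proposition 8, $\theta\oplus\lambda_Z$ is within $3\varepsilon$ of a factorable map.

Every point of $Z$ is within $\varepsilon+\kappa+\eta\le3\varepsilon$ of some $x_j$. Moreover, $\rho$ contains each $\mathrm{ev}_{x_j}$ with multiplicity $M\ge\dim\lambda_Z$. So, up to a unitary, $\rho$ is within $3\varepsilon$ of $\lambda_Z\oplus\rho'$ for some representation $\rho'$.

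Consequently $\phi$ is within $4\varepsilon$ of $(\theta\oplus\lambda_Z)\oplus\rho'\oplus\tau$. Since $\rho'$ and $\tau$ are factorable, this is within $3\varepsilon$ of a factorable map. ∎

## 7. Proof of Theorem 1

We use a one-sided form of Elliott's intertwining argument.

**Lemma 11.** *Let $A=\varinjlim(A_n,\phi_{n,n'})$ with each $A_n$ separable, and let $\mathcal C$ be a class of separable C\*-algebras containing $0$. Suppose that the following holds for every $n$, every homomorphism $\alpha:B\to A_n$ with $B\in\mathcal C$, all finite sets $G\subset B$ and $F\subset A_n$, and every $\varepsilon>0$. There are $n'>n$, $B'\in\mathcal C$, and homomorphisms $\psi:B\to B'$ and $\alpha':B'\to A_{n'}$ such that, for $g\in G$ and $f\in F$:*

- (i) $\|\alpha'\psi(g)-\phi_{n,n'}\alpha(g)\|\le\varepsilon$;
- (ii) $\|\psi(g)\|\le\|\alpha(g)\|+\varepsilon$;
- (iii) $\operatorname{dist}(\phi_{n,n'}(f),\alpha'(B'))<\varepsilon$.

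*Then $A$ is the inductive limit of a sequence in $\mathcal C$.*

*Proof.* Start with $B_1=0$, and apply the hypothesis repeatedly with $\varepsilon=2^{-r}$ and finite sets $G_r,F_r$. This gives $\alpha_r:B_r\to A_{n_r}$ and $\psi_r:B_r\to B_{r+1}$.

Choose $G_r$ and $F_r$ to contain the images of the first $r$ terms of fixed dense sequences in $B_1,\dots,B_r$ and $A_{n_1},\dots,A_{n_r}$, respectively. Also let $G_{r+1}$ contain $\psi_r(G_r)$, and elements witnessing (iii) for $F_r$. By (i),
$$\|\alpha_s\psi_{r,s}(g)-\phi_{n_r,n_s}\alpha_r(g)\|\le2^{1-r}\qquad(g\in G_r,\ s>r).$$
So the $\alpha_r$ converge to a homomorphism $\alpha_\infty:\varinjlim B_r\to A$, with $\alpha_\infty\psi_{r,\infty}$ within $2^{1-r}$ of $\phi_{n_r,\infty}\alpha_r$ on $G_r$. By (iii) its range is dense, so it is onto.

For $g\in G_r$, condition (ii) at stage $s$ gives
$$\|\psi_{r,\infty}(g)\|\le\|\phi_{n_r,n_s}\alpha_r(g)\|+2^{1-r}+2^{-s}.$$
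Letting $s\to\infty$, we get $\|b\|\le\|\alpha_\infty(b)\|+2^{2-r}$ for $b\in\psi_{r,\infty}(G_r)$. These sets increase and have dense union, so $\alpha_\infty$ is isometric. ∎

**Case 1: full matrix algebras over connected complexes.** We verify Lemma 11 for the class of basic algebras. Let $\alpha:B\to A_n=\bigoplus_iM_{k_i}(C(X_i))$, finite sets $G,F$, and $\varepsilon_0>0$ be given. We may assume $F\supset\alpha(G)$.

Apply Proposition 10 to each summand, using the corresponding component of $\alpha$ and a small $\varepsilon$. At a common stage $n'$, the partial map from the $i$-th summand of $A_n$ to the $j$-th summand of $A_{n'}$ is within $7\varepsilon$ of some $\sigma_{ij}\beta_{ij}$. Here $\beta_{ij}:C(X_i)\to B_{ij}$ is good and $\sigma_{ij}$ is a homomorphism.

Put $B'=\bigoplus_{i,j}M_{k_i}(B_{ij})$. The $\beta_{ij}$ define a ucp map $\beta:A_n\to B'$. The amplifications of the $\sigma_{ij}$ have orthogonal ranges, and define a homomorphism $\alpha':B'\to A_{n'}$. Goodness supplies a homomorphism $\psi:B\to B'$. If $\varepsilon$ is small enough in terms of $F$ and $\varepsilon_0$, then
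$$\|\alpha'\beta(f)-\phi_{n,n'}(f)\|<\varepsilon_0\quad(f\in F),\qquad\|\beta\alpha(g)-\psi(g)\|\le\varepsilon_0\quad(g\in G).$$
Since $\beta$ is contractive, (i)–(iii) hold with tolerance $2\varepsilon_0$. So $A$ is an inductive limit of basic algebras.

The remaining two reductions are standard (see [B] and [G2, §1.3]). We include the arguments.

**Case 2: full matrix algebras over compact metric spaces.** Let $\mathcal C$ be the class of finite direct sums of full matrix algebras over connected complexes of dimension at most $d$. By Freudenthal's theorem, each $X_{n,i}$ is an inverse limit of complexes of dimension at most $d$. So, for fixed $n$, we have $A_n=\varinjlim_lC_l$ with $C_l\in\mathcal C$.

Let $B\in\mathcal C$. A homomorphism $B\to M_k(C(X_{n,i}))$ is a continuous map $X_{n,i}\to\operatorname{Hom}(B,M_k)$. Embed the latter space in a Euclidean space by taking values on matrix units and coordinate functions. It is a finite union of polynomial images of products of $U(k)$ with complexes. Hence it is compact and semialgebraic, and so is a neighbourhood retract.

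A map from an inverse limit of compact spaces to such a retract is a uniform limit of maps factoring through finite stages. Thus every homomorphism $\alpha:B\to A_n$ is a pointwise limit of homomorphisms factoring through the $C_l$. The hypothesis of Lemma 11 follows, with $B'=C_l$ for large $l$ and $\alpha'$ the composite $C_l\to A_n\to A_{n+1}$. So $A$ is an inductive limit of algebras in $\mathcal C$, and Case 1 applies. This proves the last sentence of Theorem 1.

**Case 3: arbitrary projections $P_{n,i}$.** Discard the clopen sets on which the $P_{n,i}$ vanish. Every bundle over $X_{n,i}$ then embeds in a multiple of the range of $P_{n,i}$. Every bundle is also a summand of a trivial one. Hence every projection of $M_\infty(A_n)$ is dominated by one whose range is a trivial bundle in each summand.

Choose such projections $r_n$ inductively, with $r_n\ge1_{A_n}$ and $r_{n+1}\ge\phi_{n,n+1}(r_n)$. Put
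$$\tilde A=\varinjlim r_nM_\infty(A_n)r_n\subset A\otimes\mathcal K.$$
The algebra $A$ is a full hereditary subalgebra of $\tilde A$. Every ideal of $\tilde A$ is therefore generated by its intersection with $A$, so $\tilde A$ has the ideal property. By Case 2, $\tilde A=\varinjlim B_m$ with $B_m$ basic.

Let $p_n\in\tilde A$ be the image of $1_{A_n}$, and put $p_0=0$. Then $A=\overline{\bigcup_np_n\tilde Ap_n}$. Choose $m_1<m_2<\cdots$, projections $f_n\in B_{m_n}$, and partial isometries $v_n\in\tilde A$ from $p_n-p_{n-1}$ to the image of $f_n$. Put $q_n=\operatorname{diag}(f_1,\dots,f_n)\in M_n(B_{m_n})$, suppressing connecting maps.

Conjugation by the column with entries $v_1,\dots,v_n$ gives compatible isomorphisms $p_n\tilde Ap_n\cong q_nM_n(\tilde A)q_n$. Hence
$$A\cong\varinjlim q_nM_n(B_{m_n})q_n,$$
which has the required form. ∎
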